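\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Yamabe problem and nonnegative Ricci curvature]{The Yamabe problem on complete manifolds\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Yamabe problem can be unsolvable on complete noncompact manifolds with nonnegative Ricci curvature. In every dimension $n\geq3$ we exhibit a complete convex hypersurface of $\RR^{n+1}$, with positive sectional curvature, which is not conformal to any complete metric of constant scalar curvature. For $n\geq7$ we also find the sharp power of curvature decay. Quadratic decay of the scalar curvature guarantees a solution, while for every $\eps>0$ there is a counterexample with nonnegative sectional curvature, bounded geometry and curvature $O(r^{-2+\eps})$.
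\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a complete, connected, noncompact Riemannian manifold with $\Ric\geq0$. We write $R$ for its scalar curvature and $r$ for the distance from a fixed point $o$. If $u$ is smooth and positive, the scalar curvature $\tilde R$ of $\tilde g=u^{\frac4{n-2}}g$ is determined by
\begin{equation}\label{eq-yam}
Lu:=-\Delta u+c_nRu=c_n\tilde R\,u^{p},\qquad c_n=\frac{n-2}{4(n-1)},\quad p=\frac{n+2}{n-2}.
\end{equation}
The Yamabe problem asks for a $u$ such that $\tilde R$ is constant and $\tilde g$ is complete. Completeness means that $\int_\gamma u^{\frac2{n-2}}ds=\infty$ for every divergent curve $\gamma$.

\medskip

On closed manifolds the problem was solved by Yamabe, Trudinger, Aubin and Schoen, see \cite{leepar}. The noncompact problem was raised by Yau \cite{yau} and Kazdan \cite{kaz}. Jin \cite{jin} gave counterexamples by removing finitely many points from closed manifolds of negative scalar curvature. These conformal classes contain no metric with $R\geq0$, so they leave open what happens under a positivity assumption on the curvature. Aviles and McOwen \cite{avimco} obtained existence results in the negative case. Kim \cite{kim}, Gro{\ss}e \cite{gro} and Wei \cite{wei} solved \eqref{eq-yam} under conditions on the Yamabe constant and its counterpart at infinity. Zhang \cite{zha} showed that the value $\tilde R=1$ may be unattainable when $R\geq0$.

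\medskip

When $\Ric\geq0$, much recent work concerns the equation without the curvature term, $-\Delta u=u^p$. This is the case $\tilde R>0$ of \eqref{eq-yam} on a Ricci flat background. Gidas and Spruck \cite{gidspr} had excluded positive solutions for subcritical exponents. At the critical exponent, Catino and Monticelli \cite{catmon} proved that a positive solution forces $M$ to be Euclidean if $n=3$, or if the solution has finite energy or a suitable behavior at infinity. After further results in \cite{fmm,cfp}, He, Sun and Wang \cite{hsw} removed all these assumptions. The Ricci flat case is thus understood, and there $g$ itself solves the Yamabe problem.

\medskip

We turn to the geometric question behind these results: \emph{is the Yamabe problem solvable on every complete manifold with nonnegative Ricci curvature?} There is a natural candidate, because $Lu=0$ has a positive solution whenever $R\geq0$ \cite{fissch}. To our knowledge no counterexample was known. We show that the answer is negative in every dimension, even under positive sectional curvature.

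\begin{theorem}\label{t-main}
Let $n\geq3$ and let $P\subset\RR^n$ be a bounded open convex polytope. Let $F\in C^\infty(P)$ have positive definite Hessian and satisfy
\begin{equation}\label{eq-slow}
F(x)\to+\infty,\qquad F(x)=o\Big(\log\log\frac1{\dist(x,\partial P)}\Big)\qquad\text{as }x\to\partial P.
\end{equation}
Let $(M,g)$ be the graph of $F$ in $\RR^{n+1}$. Then
\begin{itemize}
\item[(a)] no metric conformal to $g$ has $\sup\tilde R<0$;
\item[(b)] no metric conformal to $g$ has $\inf\tilde R>0$;
\item[(c)] every scalar flat metric conformal to $g$ is incomplete.
\end{itemize}
\end{theorem}

The graph is complete and has positive sectional curvature. An explicit admissible choice, on the cube $P=(-1,1)^n$, is
$$
F(x)=\sum_{i=1}^n\Big(\log\log\log\frac{100}{1-x_i}+\log\log\log\frac{100}{1+x_i}\Big).
$$
Indeed, $s\mapsto\log\log\log(100/s)$ has positive second derivative on $(0,2)$. This gives the following

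\begin{corollary}
For every $n\geq3$, $\RR^n$ carries a complete metric of positive sectional curvature which is not conformal to any complete metric of constant scalar curvature.
\end{corollary}

No such surface exists, by the uniformization theorem.

\medskip

The curvature of these examples is unbounded, so we next ask how much control at infinity restores solvability. The following sufficient condition comes from the Harnack inequality. It is elementary, and it serves as the benchmark for Theorem \ref{t-sharp}.

\begin{theorem}\label{t-pos}
Let $(M^n,g)$, $n\geq3$, be complete and noncompact with $\Ric\geq0$. If $R=o(r^{-2}\log^2r)$ at infinity, then $g$ is conformal to a complete scalar flat metric.
\end{theorem}

In dimension at least seven the power $2$ cannot be lowered, and bounded geometry does not help. Here bounded geometry means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

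\begin{theorem}\label{t-sharp}
Let $n\geq7$ and $\eps\in(0,1)$. There is a complete metric on $\RR^4\times\mathbb T^{n-4}$ with nonnegative sectional curvature, bounded geometry and
$$
|\operatorname{Rm}|\leq C(1+r)^{-2+\eps},
$$
for which {\rm(a)}, {\rm(b)} and {\rm(c)} hold. In particular, the Yamabe problem has no solution for this metric.
\end{theorem}

The restriction $n\geq7$ is used only for (b). For $n=4$ the construction gives a manifold with positive sectional curvature, bounded geometry and Euclidean volume growth which satisfies (a) and (c). Our last theorem shows that this cannot happen in dimension three.

\begin{theorem}\label{t-three}
Let $(M^3,g)$ be complete, with nonnegative sectional curvature and Euclidean volume growth. If $R\leq C(1+r)^A$ for some $A,C>0$, then $g$ is conformal to a complete scalar flat metric.
\end{theorem}

We do not know whether the Yamabe problem is solvable under $\Ric\geq0$ when the curvature is bounded and $3\leq n\leq6$, or when the volume growth is Euclidean.

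\medskip

We briefly describe the proof of Theorem \ref{t-main}. The hypersurface converges very fast to the cylinder $\partial P\times\RR$, whose curvature is carried by a set of codimension two, hence of zero capacity. This has two effects. First, supersolutions of $L$ behave like superharmonic functions on a half cylinder, and these cannot decay. This gives (b). Second, solutions of $Lu=0$ are very small where the curvature lies. The Einstein tensor provides a family of divergent curves which follow the curvature, and one of them has finite length in the new metric. This gives (c).

That potentials supported on sets of small capacity are negligible is classical. Short cuts along sets of codimension two, compatible with lower bounds on the scalar curvature, appear in the work of Lee, Naber and Neumayer \cite{lnn} and of Kazaras and Xu \cite{kazxu}. There they are built into the metric, while here the equation forces them.

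\medskip

Section \ref{s-pre} contains the auxiliary lemmas. Sections \ref{s-main}, \ref{s-pos}, \ref{s-sharp} and \ref{s-three} are devoted to Theorems \ref{t-main}, \ref{t-pos}, \ref{t-sharp} and \ref{t-three}, in this order.

\section{Preliminary lemmas}\label{s-pre}

Geodesic balls are denoted by $B_s$ and Euclidean balls by $\BB_s$. The symbols $D$ and $\Delta_0$ refer to Euclidean derivatives, and $w_B$ is the mean of $w$ over $B$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Part I} We begin with facts about the operator $L$.

\begin{lemma}\label{l-log}
Let $V,W$ be continuous and let $u>0$ satisfy $-\Delta u+Vu\geq Wu$. Then, for every compactly supported Lipschitz function $\phi$,
$$
\int W\phi^2+\frac12\int\phi^2|\nabla\log u|^2\leq2\int|\nabla\phi|^2+\int V\phi^2.
$$
\end{lemma}

\begin{proof}
Multiply by $\phi^2/u$, integrate by parts and apply Young's inequality.
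\end{proof}

The next lemma is a well known consequence of the Keller--Osserman argument.

\begin{lemma}\label{l-neg}
Property {\rm(a)} holds on every complete manifold with $\Ric\geq0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq-yam} gives $\Delta u\geq au^p$ for some $a>0$. Let $q=\frac{2(p+2)}{p-1}>n$. Let $\phi\geq0$ equal $1$ on $B_s$ and vanish outside $B_{2s}$, with $|\nabla\phi|\leq1/s$. Testing with $u^2\phi^q$ gives
$$
a\int u^{p+2}\phi^q\leq\frac{q^2}8\int u^3\phi^{q-2}|\nabla\phi|^2.
$$
By the H\"older and Bishop inequalities, $\int_{B_s}u^{p+2}\leq C\int|\nabla\phi|^q\leq Cs^{n-q}\to0$, a contradiction.
\end{proof}

We will use the following standard facts when $\Ric\geq0$, see \cite{sal}. The volume is doubling and the scale invariant $L^1$ Poincar\'e inequality holds on balls. Consequently the John--Nirenberg inequality holds, as does the mean value inequality for nonnegative subharmonic functions with any positive exponent. Moreover, if $u>0$, $Lu=0$ and $s^2R\leq1$ on $B_{2s}(x)$, then
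\begin{equation}\label{eq-har}
\sup_{B_s(x)}u\leq C(n)\inf_{B_s(x)}u.
\end{equation}

\subsection{Part II} We now consider convex graphs. Let $m\geq3$ and let $f$ be a smooth convex function on $\BB_{8s}\subset\RR^m$ with $|Df|\leq\Lambda$. Its graph has the metric $g=dx^2+df^2$, which is uniformly equivalent to the Euclidean one. The principal curvatures are nonnegative and, arranged in order, do not exceed the eigenvalues of $D^2f$. Hence
\begin{equation}\label{eq-gauss}
0\leq R\leq2\sigma_2(D^2f)=(\Delta_0f)^2-|D^2f|^2.
\end{equation}
In this part constants depend only on $m$ and $\Lambda$. The first lemma uses the usual integration by parts for Hessian measures, see \cite{truwan}.

\begin{lemma}\label{l-curv}
Let $f_0$ be convex and $\Lambda$-Lipschitz on $\BB_{8s}$, and let $0\leq\psi\in C^\infty_c(\BB_{8s})$. Suppose that, near each point of $\operatorname{supp}\psi$, $f_0$ is the maximum of at most two affine functions. Then
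$$
\int\psi R\,dV\leq Cs^{m-1}\sup|D^2\psi|\,\sup|f-f_0|.
$$
In particular, $\int_{\BB}R\,dV\leq C\rho^{m-2}$ for every ball $\BB$ of radius $\rho$ whose double lies in $\BB_{8s}$.
\end{lemma}

\begin{proof}
Put $T(a)=(\Delta_0a)I-D^2a$ and $Q(a,b)=\langle T(a),D^2b\rangle$. The form $Q$ is symmetric and $T(a)$ is divergence free, so $\int\psi Q(a,b)=\int b\,\langle T(a),D^2\psi\rangle$. Let $h$ be a mollification of $f_0$ at a small scale. On $\operatorname{supp}\psi$ the matrix $D^2h$ has rank at most one, so $Q(h,h)=0$ there. Therefore
$$
\int\psi Q(f,f)=\int\psi Q(f+h,f-h)=\int(f-h)\langle T(f+h),D^2\psi\rangle.
$$
By convexity $|T(f+h)|\leq C\Delta_0(f+h)$. By the divergence theorem, the integral of $\Delta_0(f+h)$ over a ball containing $\operatorname{supp}\psi$ is at most $Cs^{m-1}$. Letting $h\to f_0$ and using \eqref{eq-gauss} proves the first claim. For the second, apply the first on the double of $\BB$, with $f_0$ constant.
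\end{proof}

\begin{lemma}\label{l-bmo}
Let $0\leq a\leq1$ and let $u>0$ satisfy $-\Delta u+aRu\geq0$ on $\BB_{8s}$. Put $w=\log u$. For every ball $\BB\subset\BB_{2s}$ of radius $\rho$,
\begin{equation}\label{eq-bmo}
\int_{\BB}|\nabla w|^2\leq C\rho^{m-2},\qquad\int_\BB|w-w_\BB|\leq C\rho^m.
\end{equation}
If $-\Delta u+aRu=0$, then also $\sup_{\BB_s}u\leq C\exp(w_{\BB_s})$.
\end{lemma}

\begin{proof}
The first bound follows from Lemmas \ref{l-log} and \ref{l-curv}, and the second from the Poincar\'e inequality. By the John--Nirenberg inequality there is $b=b(m,\Lambda)>0$ with $(u^b)_{\BB_{2s}}\leq C\exp(b\,w_{\BB_s})$. In the case of equality $u$ is a subsolution of a uniformly elliptic equation in divergence form. The local maximum principle then gives $\sup_{\BB_s}u^b\leq C(u^b)_{\BB_{2s}}$.
\end{proof}

\subsection{Part III} The last lemma is the source of incompleteness. It is a length--area argument in which the family of curves comes from the Einstein tensor.

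\begin{lemma}\label{l-flow}
Let $(M^n,g)$, $n\geq3$, be complete and noncompact, with positive sectional curvature. Let $t:M\to[0,\infty)$ be smooth, proper, onto and convex, with $0<|\nabla t|\leq1$ on $\{t\geq1\}$. If $\phi\geq0$ is continuous and $\int_MR\,\phi<\infty$, then $\int_\gamma\phi\,ds<\infty$ for some divergent curve $\gamma$.
\end{lemma}

\begin{proof}
Let $E=\frac R2g-\Ric$. In any orthonormal frame, $E(e_1,e_1)=\sum_{2\leq i<j}\sec(e_i,e_j)$. Since $n\geq3$, this gives $0<E\leq\frac R2g$. Put $X=E(\nabla t)$. On $\{t\geq1\}$ the contracted Bianchi identity gives
$$
\operatorname{div}X=\langle E,\nabla^2t\rangle\geq0,\qquad X(t)>0,\qquad|X|\leq R/2.
$$
The flow of $Y=X/X(t)$ gives diffeomorphisms $\Phi_\tau:\{t=1\}\to\{t=\tau\}$ for all $\tau\geq1$, because the level sets are compact. The form $\Theta=\iota_XdV$ restricts to a positive measure on each level set. By Cartan's formula,
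$$
\mathcal L_Y\Theta=\frac{\operatorname{div}X}{X(t)}\,\Theta.
$$
Hence $\Phi_\tau^*\Theta\geq\Theta$ on $\{t=1\}$. Writing $\gamma_z(\tau)=\Phi_\tau(z)$ and using the coarea formula, we find
$$
\int_{\{t=1\}}\Big(\int_{\gamma_z}\phi\,ds\Big)\Theta(z)\leq\int_1^\infty\!\!\int_{\{t=\tau\}}\phi\,|Y|\,\Theta\,d\tau=\int_{\{t\geq1\}}\phi\,|X|\,dV<\infty.
$$
Every $\gamma_z$ is divergent, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-main}

Property (a) follows from Lemma \ref{l-neg}. After a translation we may assume that $0\in P$ and $F(0)=0=\min F$. Let $\mathcal K$ be the epigraph of $F$, so that $M=\partial\mathcal K$, and let $t$ be the height function on $M$. It is proper and convex, $|\nabla t|\leq1$, and $|\nabla t|\geq c$ on $\{t\geq1\}$. For $\tau\geq3$ put
$$
A_\tau=\{\tau<t<\tau+3\},\qquad\chi_\tau=\chi(t-\tau),
$$
where $\chi\in C_c^\infty(0,3)$, $0\leq\chi\leq1$ and $\chi=1$ on $[1,2]$. Surface area is monotone under inclusion of convex bodies. Thus $\Vol A_\tau\leq C$, and the level sets of $t$ have area at most $|\partial P|$. In particular,
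\begin{equation}\label{eq-lapt}
\Delta t\geq0,\qquad\int_M\Delta t<\infty.
\end{equation}
Constants may depend on $F$ and on the solution under consideration, but not on $\tau$ or on the parameter $T$ below.

\medskip

\emph{Step 1: uniform charts.} Choose $s_0\in(0,\frac1{16})$ such that $F\leq1$ on $\{|x|\leq16s_0\}$. Let $z=(x,\tau)\in M$ with $\tau\geq2$, and let $e=(x/|x|,0)$. For $\xi\in e^\perp\cong\RR^n$ with $|\xi|<16s_0$, the point $(0,\tau)+\xi$ is interior to $\mathcal K$. The ray from this point in the direction $e$ meets $M$ and $\partial P\times\RR$ at unique points
$$
z(\xi)=(0,\tau)+\xi-f(\xi)e,\qquad q(\xi)=(0,\tau)+\xi-f_0(\xi)e.
$$
The functions $f$ and $f_0$ are convex, with values in $[-\operatorname{diam}P,0]$. Moreover $f$ is smooth and $f_0$ is piecewise affine. Both are $\Lambda$-Lipschitz on $\BB_{8s_0}$, with $\Lambda$ independent of $z$. Hence Lemmas \ref{l-curv} and \ref{l-bmo} apply in this chart with uniform constants.

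Let $U_z$ be the image of $\BB_{s_0}$. It contains the geodesic ball $B_{s_0}(z)$, and $\Vol B_{s_0/2}(z)\geq c$. So each $A_\tau$ is covered by a bounded number of sets $U_z$ with $z\in A_\tau$, and $\int_{A_\tau}R\leq C$.

Now let $u>0$ satisfy $Lu\geq0$. By \eqref{eq-bmo}, the means of $\log u$ over $U_z$ and $U_{z'}$ differ by at most $C$ if $\dist(z,z')\leq s_0/2$. A point at height $\tau\geq3$ is joined to $\{t=3\}$ by a curve of length at most $C\tau$, namely the graph of $F$ over a radial segment. Chaining along this curve gives
\begin{equation}\label{eq-apriori}
\int_{A_\tau}|\nabla\log u|^2\leq C,\qquad\int_{A_\tau}|\log u|\leq C\tau.
\end{equation}
If $Lu=0$, the last part of Lemma \ref{l-bmo} also gives
\begin{equation}\label{eq-exp}
\sup_{A_\tau}u\leq e^{C\tau},\qquad\int_{A_\tau}|\nabla u|^2\leq e^{C\tau}.
\end{equation}

\medskip

\emph{Step 2: the curvature lives on a set of small capacity.} We claim that for every large $T$ there are a Lipschitz function $\zeta_T:M\to[0,1]$ and a number $\omega(T)>0$ such that
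\begin{equation}\label{eq-conc}
\int_{A_\tau}\big(\zeta_T+|\nabla\zeta_T|^2+(1-\zeta_T)R\big)\leq C\omega(T)^2\qquad\text{for all }\tau\geq T.
\end{equation}
Here $\omega$ is nonincreasing, and $e^{AT}\omega(T)\to0$ as $T\to\infty$ for every $A>0$.

Define $\eps=\eps(T)$ by $\max_{(1-\eps)\overline P}F=T-1$. By \eqref{eq-slow}, $\eps\to0$ and $T=o(\log\log(1/\eps))$. Put
$$
\delta=\eps^{1/3},\qquad\omega(T)=\big(\log(1/\delta)\big)^{-1/2}.
$$
Then $\omega$ has the stated properties. Let $\mathcal S$ be the union of the closed $(n-3)$-dimensional faces of $P$, and let $d$ be the distance in $\RR^{n+1}$ from $\mathcal S\times\RR$. Define $\zeta_T=1$ on $\{d\leq\delta\}$, $\zeta_T=0$ on $\{d\geq\sqrt\delta\}$, and $\zeta_T=2\frac{\log d}{\log\delta}-1$ in between.

In each chart, $\mathcal S\times\RR$ projects into a bounded number of affine subspaces of codimension at least two. Hence $\Vol(A_\tau\cap\{d<a\})\leq Ca^2$ for $a\leq1$. It follows that
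$$
\int_{A_\tau}\zeta_T\leq C\delta,\qquad\int_{A_\tau}|\nabla\zeta_T|^2\leq\frac{4}{\log^2\delta}\int_{A_\tau\cap\{\delta<d<\sqrt\delta\}}d^{-2}\leq\frac C{\log(1/\delta)}.
$$

To estimate the curvature term, take a chart centered in $A_\tau$, $\tau\geq T$, and let $\xi\in\BB_{8s_0}$. Let $\xi'$ and $q'$ be the components in $\RR^n$ of $\xi$ and $q(\xi)$. Since $2\xi'\in P$, we have $(1-2\eps)q'+2\eps\xi'\in(1-\eps)\overline P$. Also $(1-\eps)\overline P\times[T-1,\infty)\subset\mathcal K$. Therefore $(1-2\eps)|f_0|\leq|f|\leq|f_0|$, and so
$$
|f-f_0|\leq C\eps\qquad\text{on }\BB_{8s_0}.
$$
Let $\mathcal S_0=\{\xi\in\BB_{8s_0}:q(\xi)\in\mathcal S\times\RR\}$. A point of $\partial P\setminus\mathcal S$ lies on at most two facets. So, off $\mathcal S_0$, the function $f_0$ is locally the maximum of at most two affine functions. Since $d(z(\xi))\leq C\eps+C\dist(\xi,\mathcal S_0)$, for large $T$ the inequality $d(z(\xi))\geq\delta$ implies $\dist(\xi,\mathcal S_0)\geq c\delta$. Choose $0\leq\psi\in C_c^\infty(\BB_{2s_0}\setminus\mathcal S_0)$ which equals $1$ on $\BB_{s_0}\cap\{\dist(\cdot,\mathcal S_0)\geq c\delta\}$ and satisfies $|D^2\psi|\leq C\delta^{-2}$. Lemma \ref{l-curv} gives
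$$
\int_{U_z}(1-\zeta_T)R\leq C\eps\delta^{-2}=C\delta.
$$
Summing over the charts proves \eqref{eq-conc}.

\medskip

\emph{Step 3: proof of} (b). Suppose that $u>0$ and $Lu\geq au^p$ with $a>0$. Put $v=u/(1+u)$. Then
$$
0<v<1,\qquad|\nabla v|\leq|\nabla\log u|,\qquad-\Delta v\geq-R.
$$
For large $\tau$ define
$$
I(\tau)=\int_Mv\,\chi_\tau|\nabla t|^2,\qquad J(\tau)=\int_M\chi_\tau\langle\nabla v,\nabla t\rangle.
$$
Differentiating and integrating by parts, we obtain
\begin{equation}\label{eq-IJ}
I'=J+\int_Mv\,\chi_\tau\Delta t,\qquad J'=-\int_M\langle\nabla v,\nabla\chi_\tau\rangle.
\end{equation}
Split $\chi_\tau=(1-\zeta_\tau)\chi_\tau+\zeta_\tau\chi_\tau$. Use $-\Delta v\geq-R$ for the first part and the Cauchy--Schwarz inequality for the second. By \eqref{eq-apriori} and \eqref{eq-conc},
$$
J'(\tau)\leq\int_{A_\tau}(1-\zeta_\tau)R+\|\nabla v\|_{L^2(A_\tau)}\|\nabla(\zeta_\tau\chi_\tau)\|_{L^2}\leq C_1\omega(\tau).
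$$
This forces $J(\tau)\geq-C_1\int_\tau^\infty\omega$. Otherwise $J$ would be bounded above by a negative constant on a half line. Then \eqref{eq-IJ} and \eqref{eq-lapt} would give $I\to-\infty$, although $I>0$. Since $I'\geq J$, we conclude that
$$
\inf_{\tau\geq T}I(\tau)\geq I(T)-C_1\int_T^\infty\tau\,\omega(\tau)\,d\tau.
$$
On the other hand, $\log v\geq-\log2-|\log u|$. So \eqref{eq-apriori} and Jensen's inequality give $I(T)\geq e^{-CT}$. As $\omega$ decays faster than any exponential, it follows that $\liminf_{\tau\to\infty}I(\tau)>0$. Integrating in $\tau$,
\begin{equation}\label{eq-nodecay}
\int_{\{2T<t<3T\}}v\geq cT\qquad\text{for all large }T.
\end{equation}

Now apply Lemma \ref{l-log} with $W=au^{p-1}$ and $\phi=(1-\zeta_T)\chi\big(\frac{t-T}T\big)$. By \eqref{eq-conc},
$$
\int_{\{2T<t<3T\}}(1-\zeta_T)^2u^{p-1}\leq CT\big(T^{-2}+\omega(T)^2\big)\leq C.
$$
For every $\lambda>0$ we have $v\leq\lambda+\lambda^{1-p}(1-\zeta_T)^2u^{p-1}+2\zeta_T$, as one sees by separating the cases $u\leq\lambda$ and $u>\lambda$. Hence
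$$
\limsup_{T\to\infty}\frac1T\int_{\{2T<t<3T\}}v\leq C\lambda.
$$
For small $\lambda$ this contradicts \eqref{eq-nodecay}.

\medskip

\emph{Step 4: proof of} (c). Let $u>0$ and $Lu=0$. Testing the equation with $\zeta_\tau\chi_\tau$, and using \eqref{eq-exp} and \eqref{eq-conc}, gives
$$
c_n\int_M\zeta_\tau\chi_\tau Ru=-\int_M\langle\nabla u,\nabla(\zeta_\tau\chi_\tau)\rangle\leq e^{C\tau}\omega(\tau).
$$
The same two estimates give $\int_M(1-\zeta_\tau)\chi_\tau Ru\leq e^{C\tau}\omega(\tau)^2$. So $\int_M\chi_\tau Ru$ decays faster than any exponential in $\tau$. The same is true of $\int_M\chi_\tau Ru^{\frac2{n-2}}$. For $n=3$ this follows from $u^2\leq e^{C\tau}u$ on $A_\tau$. For $n\geq4$ it follows from H\"older's inequality and $\int_{A_\tau}R\leq C$. Therefore
$$
\int_MR\,u^{\frac2{n-2}}<\infty.
$$
By Lemma \ref{l-flow}, some divergent curve has finite length in $u^{\frac4{n-2}}g$. \qed

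\section{Proof of Theorem \ref{t-pos}}\label{s-pos}

If $M$ has more than one end, it is isometric to $\RR\times N$ by the splitting theorem \cite{chegro}. Then $R\to0$ implies $R\equiv0$, and there is nothing to prove. So we assume that $M$ has one end.

Since $R\geq0$, there is a positive solution of $Lu=0$ with $u(o)=1$, see \cite{fissch}. Let $\Omega_s$ be the unbounded component of $M\setminus\overline{B_s}$, and let $\Gamma_s=\partial\Omega_s\subset\{r=s\}$. The set $M\setminus\Omega_s$ is compact and $u$ is subharmonic, so $\max_{\Gamma_s}u\geq1$.

The set $\Gamma_s$ is connected for all large $s$. This is a familiar argument (compare \cite{and}), which we recall. Suppose that $\Gamma_s$ is the disjoint union of two nonempty compact sets $A$ and $A'$. Define a continuous map $\theta:M\to\RR/\mathbb Z$ by
$$
\theta=\min\Big\{1,\frac{2\dist(\cdot,A)}{\dist(A,A')}\Big\}\quad\text{on }\overline{\Omega_s},\qquad\theta=0\quad\text{on }M\setminus\Omega_s.
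$$
It is constant on $B_s$. It has degree one on a loop which goes from $o$ to $A$ inside $\overline{B_s}$, then to $A'$ through $\Omega_s$, and then back to $o$ inside $\overline{B_s}$. If this happened for arbitrarily large $s$, we would find loops $\gamma_1,\dots,\gamma_{n+1}$ and maps $\theta_1,\dots,\theta_{n+1}$ whose matrix of degrees is triangular with unit diagonal. These loops would generate a subgroup of $\pi_1(M)$ which maps onto $\mathbb Z^{n+1}$. But finitely generated subgroups of $\pi_1(M)$ have polynomial growth of degree at most $n$, by Milnor's theorem \cite{mil}.

By volume doubling, $\Gamma_s$ is covered by at most $C(n)$ balls of radius $s/8$ centered on it. Since it is connected, any two of its points are joined by a curve of length at most $C(n)s$ on which $|r-s|\leq s/8$. Put
$$
k_s=1+s\sup_{\{s/2<r<2s\}}\sqrt R=o(\log s).
$$
Applying \eqref{eq-har} along this curve, on balls of radius $s/(8k_s)$, we get
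$$
\min_{\Gamma_s}u\geq e^{-C(n)k_s}\geq s^{-\frac{n-2}2}\qquad\text{for large }s.
$$
A divergent curve meets $\Gamma_s$ for all large $s$, and $r$ is $1$-Lipschitz. So its length in $u^{\frac4{n-2}}g$ is at least $\int^\infty ds/s=\infty$. \qed

\section{Proof of Theorem \ref{t-sharp}}\label{s-sharp}

We construct a convex graph over $\RR^4$. Its curvature is negligible outside a set of small capacity, and large around one ray.

\medskip

\emph{Step 1: the manifold.} Put $\sigma=\eps/2$ and $k=n/\sigma$. Write $x=(t,y)\in\RR\times\RR^3$, $\|y\|_1=\sum_i|y_i|$ and $w=\sqrt{1+|x|^2}$. Fix a radial mollifier $\eta\geq0$ supported in the unit ball of $\RR^4$. We use parameters $\Lambda\geq1$ and $0<\kappa\leq1/(100\Lambda)$, to be chosen in this order. Define
$$
F_0(x)=\Lambda\max\{|y|,\,2\|y\|_1-\kappa t\},\qquad\Phi(x,s)=\int F_0(x+sz)\,\eta(z)\,dz,
$$
$$
\rho(x)=\kappa w^{1-\sigma},\qquad\Psi(x)=5\Lambda\kappa\,(w-w^{1-\sigma}),\qquad F(x)=\Phi(x,\rho(x))+\Psi(x).
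$$
The function $F_0$ is convex and $4\Lambda$-Lipschitz. Thus $\Phi$ is jointly convex, even in $s$, and smooth for $s>0$. For $s>0$ it satisfies $\Phi\geq F_0$, $0\leq\Phi_s\leq4\Lambda$ and $|D^j\Phi|\leq C_js^{1-j}$ for $j\geq1$. By the chain rule,
\begin{equation}\label{eq-chain}
D^2F=\mathcal J^T(D^2\Phi)\mathcal J+\mathcal E,\qquad\mathcal E=\Phi_sD^2\rho+D^2\Psi,
\end{equation}
where $\mathcal J$ is the differential of $x\mapsto(x,\rho(x))$. Put $\beta=\sigma(1-\sigma)w^{-1-\sigma}$. From $D^2w=w^{-1}(I-Dw\otimes Dw)$ we get $D^2w^{1-\sigma}\geq-\beta I$ and $D^2(w-w^{1-\sigma})\geq\beta I$. Hence
$$
\mathcal E\geq\Lambda\kappa\beta I>0,\qquad|\mathcal E|\leq C\Lambda\kappa/w.
$$
So $F$ is strictly convex, $|DF|\leq13\Lambda$, and $|D^jF|\leq C_jw^{-(j-1)(1-\sigma)}$ for $j\geq1$, with $C_j$ depending on the parameters.

Let $\Sigma=(\RR^4,dx^2+dF^2)$ and $M=\Sigma\times\mathbb T^{n-4}$, with a flat torus. Then $M$ is complete, has nonnegative sectional curvature and bounded geometry, and $|\operatorname{Rm}|\leq Cw^{-2+\eps}$. Note that $w$ is comparable to $1+r$. Property (a) follows from Lemma \ref{l-neg}. On $\Sigma$ we keep the notation $L=-\Delta+c_nR$, with the constant $c_n$ of dimension $n$.

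\medskip

\emph{Step 2: decay along the axis, and the choice of $\Lambda$.} Let $x_0=(t_0,0)$ with $t_0$ large, and put $\rho_0=\rho(x_0)$ and $\mathcal D=\BB_{\kappa t_0/20}(x_0)$. On $\mathcal D$ we have $\rho\leq2\rho_0<\kappa t_0/20$, and on the double of $\mathcal D$ we have $F_0=\Lambda|y|$. So on $\mathcal D$ the function $F$ depends only on $t$ and $|y|$, and there
$$
\Phi(x,\rho)=\Lambda\rho\,\varphi(|y|/\rho).
$$
Here $\varphi$ is a smooth, even, convex function which depends only on $\eta$, and $\varphi''(0)>0$. In particular $\varphi'(q)\geq c_0q/(1+q)$ for $q\geq0$. Since $\Phi_s\geq0$, and $\rho$ and $\Psi$ increase with $|y|$, we find
$$
\frac{\partial_{|y|}F}{|y|}\geq\frac{c_0\Lambda}{\rho+|y|}\qquad\text{on }\mathcal D.
$$
On the plane $\{0\}\times y^\perp$, the differential $DF$ vanishes and $D^2F$ equals $\partial_{|y|}F/|y|$ times the identity. The Gauss equation for this plane yields
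\begin{equation}\label{eq-Rlow}
R\geq\frac{2c_0^2\Lambda^2}{(1+169\Lambda^2)(\rho+|y|)^2}\geq\frac{c_1}{(\rho+|y|)^2}\qquad\text{on }\mathcal D,
\end{equation}
where $c_1$ depends only on $\eta$.

Let $\varrho$ be the distance in $\RR^5$ from $(x,F(x))$ to $(x_0,F(x_0))$, and put $Q=\Lambda^2\rho_0^2+\varrho^2$. Convexity of $\Sigma$ gives $\Delta Q\leq8$, and $|\nabla Q|^2\leq4Q$. Hence
$$
\Delta Q^{k/2}\leq k(k+2)\,Q^{k/2-1}.
$$
Since $|D\Psi|\leq1$, on $\mathcal D$ we have $F(x)-F(x_0)\geq\Lambda|y|-\Lambda\rho_0-|x-x_0|$. Therefore
$$
\Lambda(\rho+|y|)\leq2\varrho+3\Lambda\rho_0\leq4\sqrt Q.
$$
We now fix $\Lambda$ so that $c_nc_1\Lambda^2\geq16k(k+2)$. Then \eqref{eq-Rlow} gives $LQ^{k/2}\geq0$ on $\mathcal D$. We have $Q^{k/2}\geq(\kappa t_0/20)^k$ on $\partial\mathcal D$, while $Q(x_0)^{k/2}=(\Lambda\rho_0)^k$. As $\sigma k=n$, the maximum principle shows that every positive solution of $Lu=0$ on $\Sigma$ satisfies
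\begin{equation}\label{eq-axis}
u(t_0,0)\leq C\,t_0^{-n}\sup_{\BB_{2t_0}}u\qquad\text{for large }t_0.
\end{equation}

\medskip

\emph{Step 3: the curvature away from three planes.} In Steps 3 and 4 the constants depend only on $n$, $\eta$ and $\Lambda$. They do not depend on $\kappa$, although the meaning of ``large'' may. For $1\leq i<j\leq3$ let $\Pi_{ij}=\{y_i=y_j=0\}$, and put
$$
Z_S=\bigcup_{i<j}\{x:\dist(x,\Pi_{ij})\leq10\kappa S\}.
$$
Let $S$ be large and $x\in\BB_S\setminus Z_S$, so that $\rho(x)\leq\kappa S$. On $\BB_{2\rho(x)}(x)$ we have $|y|\geq8\kappa S>\kappa t$, and at most one coordinate $y_i$ changes sign. So on this ball $F_0$ is an affine function plus $2\Lambda|y_i|$, for some $i$. Near $(x,\rho(x))$, the function $\Phi$ is then an affine function plus a one-homogeneous function of $(y_i,s)$. Hence $D^2\Phi$ has rank at most one at this point. By \eqref{eq-chain}, the second largest eigenvalue of $D^2F(x)$ is at most $C\kappa/w$. By \eqref{eq-gauss}, $R\leq C\kappa w^{-1}\Delta_0F$ at $x$. Since $\int_{\BB_s}\Delta_0F\leq Cs^3$ for all $s$, summing over dyadic annuli gives
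\begin{equation}\label{eq-offZ}
\int_{\BB_S\setminus Z_S}R\leq C\kappa S^2.
\end{equation}

Let $\xi=(0,1,1,1)/\sqrt3$, and let $\mathcal B_a$ be the closed ball of radius $a/10$ centered at $a\xi$. The function $F_0$ is affine on $\BB_{a/2}(a\xi)$. So for large $a$ we have $D^2F=\mathcal E$ on $\BB_{a/4}(a\xi)$, and
\begin{equation}\label{eq-good}
R\leq C\kappa a^{-2}\qquad\text{on }\BB_{a/4}(a\xi).
\end{equation}

\medskip

\emph{Step 4: growth of supersolutions, and the choice of $\kappa$.} The metric of $\Sigma$ is uniformly equivalent to the Euclidean one. By \cite{lsw}, the Green function of its Laplacian satisfies
$$
C_0^{-1}|x-z|^{-2}\leq G(x,z)\leq C_0|x-z|^{-2},\qquad C_0=C_0(\Lambda)\geq1.
$$
Put $c_*=1/(2000\,C_0^2)$, and fix $N\geq10$ with $N^{-1/4}\leq c_*$. Let $u>0$ satisfy $Lu\geq0$ on $\Sigma$, and put $m(a)=\min_{\mathcal B_a}u$. We claim that if $\kappa$ is small, then for all large $\ell$ and $\{a,b\}=\{\ell,N\ell\}$,
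\begin{equation}\label{eq-step}
m(b)\geq c_*\Big(\frac a{N\ell}\Big)^2m(a).
\end{equation}

Let $S=8C_0N\ell$ and $\Omega=\BB_S\setminus(Z_S\cup\mathcal B_a)$. For small $\kappa$ we have $\mathcal B_b\subset\Omega$. Define
$$
h_1=\frac{a^2}{100C_0}\Big(G(\cdot,a\xi)-\frac{4C_0}{S^2}\Big),\qquad h_2=\frac{C_0}{\log(1/\kappa)}\sum_{i<j}\int_{\Pi_{ij}\cap\BB_{2S}}G(\cdot,z)\,d\mathcal H^2(z),
$$
$$
h_3=c_n\int_{\BB_S\setminus Z_S}G(\cdot,z)R(z)\,dV(z),
$$
where $\mathcal H^2$ is Euclidean area. In $\Omega$, the functions $h_1$ and $h_2$ are harmonic and $-\Delta h_3=c_nR$. The bounds on $G$ show that
$$
h_1\leq1\ \text{ on }\overline\Omega,\qquad h_1\leq0\ \text{ on }\partial\BB_S,\qquad h_1\geq2c_*\Big(\frac a{N\ell}\Big)^2\ \text{ on }\mathcal B_b.
$$
If $x\in\overline{\BB_S}$ has distance $d$ from $\Pi_{ij}$, then
$$
\pi\log\Big(1+\frac{S^2}{d^2}\Big)\leq\int_{\Pi_{ij}\cap\BB_{2S}}\frac{d\mathcal H^2(z)}{|x-z|^2}\leq\pi\log\Big(1+\frac{9S^2}{d^2}\Big).
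$$
Thus $h_2\geq1$ on $Z_S\cap\overline{\BB_S}$, and $h_2\leq C\log N/\log(1/\kappa)$ on $\mathcal B_b$. Finally, $h_3\leq C\kappa N^2$ on $\mathcal B_b$. To see this, use \eqref{eq-good} for $z\in\BB_{b/4}(b\xi)$ and \eqref{eq-offZ} for the other $z$. We fix $\kappa$ so small that $h_2+h_3\leq c_*N^{-2}$ on $\mathcal B_b$.

The function $\underline u=m(a)(h_1-h_2-h_3)$ satisfies $\underline u\leq u$ on $\partial\Omega$. In $\Omega$ it satisfies
$$
L\underline u=c_nR\,\big(\underline u-m(a)\big)\leq0.
$$
Hence $\underline u\leq u$ in $\Omega$, and \eqref{eq-step} follows. Iterating \eqref{eq-step} in both directions along $\ell_j=N^j\ell_0$, we obtain
\begin{equation}\label{eq-two}
c\,\ell_j^{-9/4}\leq m(\ell_j)\leq C\ell_j^{1/4},
\end{equation}
with constants which now depend on $u$.

\medskip

\emph{Step 5: conclusion.} Let $U>0$ be a function on $M$, and let $u$ be its mean over the torus.

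Suppose that $LU\geq\lambda U^p$ with $\lambda>0$. By Jensen's inequality $Lu\geq\lambda u^p$ on $\Sigma$. Lemma \ref{l-log}, with a cutoff function supported in $\mathcal B_\ell$, and \eqref{eq-good} give $m(\ell)^{p-1}\leq C\ell^{-2}$. That is, $m(\ell)\leq C\ell^{-\frac{n-2}2}$. For $n\geq7$ we have $\frac{n-2}2>\frac94$, and this contradicts \eqref{eq-two}. So (b) holds.

Suppose that $LU=0$, so that $Lu=0$. We apply Lemma \ref{l-bmo} with $s=2\ell$, and then the Harnack inequality on $\mathcal B_\ell$, which holds by \eqref{eq-good}. This gives
$$
\sup_{\BB_{2\ell}}u\leq C\exp\big((\log u)_{\BB_{2\ell}}\big)\leq C\exp\big((\log u)_{\mathcal B_\ell}\big)\leq Cm(\ell).
$$
By \eqref{eq-two}, $u\leq Cw^{1/4}$. By \eqref{eq-axis}, $u(t,0)^{\frac2{n-2}}\leq Ct^{-2}$ for large $t$. For $\vartheta\in\mathbb T^{n-4}$, the curves $t\mapsto((t,0),\vartheta)$, $t\geq0$, are divergent and have bounded speed. Since $\frac2{n-2}\leq1$, Jensen's inequality bounds the mean over $\vartheta$ of their lengths in $U^{\frac4{n-2}}g$ by
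$$
C\int_0^\infty u(t,0)^{\frac2{n-2}}\,dt<\infty.
$$
One of them therefore has finite length, and (c) holds. \qed

\section{Proof of Theorem \ref{t-three}}\label{s-three}

We may assume $A\geq1$. Let $u>0$ solve $Lu=0$ with $u(o)=1$, and put $w=\log u$. By the volume assumption and the Bishop--Gromov inequality, $cs^3\leq\Vol B_s(x)\leq Cs^3$ for all $x$ and $s$. Petrunin \cite{pet} proved that $\int_{B_s(x)}R\leq C(n)s^{n-2}$ on every complete $n$-manifold with nonnegative sectional curvature. So Lemma \ref{l-log} gives
\begin{equation}\label{eq-morrey}
\int_{B_s(x)}|\nabla w|^2\leq Cs\qquad\text{for all }x\in M,\ s>0.
\end{equation}
Hence $w$ has bounded mean oscillation. As in Lemma \ref{l-bmo}, $1=u(o)\leq C\exp(w_{B_{s}})$ for every $s$.

Let $\ell$ be large, and choose $s=2^{-J}\ell$, $J\in\mathbb N$, comparable to $\ell^{-A}$. Let $x\in\overline{B_{2\ell}}$. By \eqref{eq-har}, $|w(x)-w_{B_s(x)}|\leq C$. Also $w_{B_\ell(x)}\geq w_{B_{3\ell}}-C\geq-C$. Summing the Poincar\'e inequality over the balls $B_{2^{-j}\ell}(x)$, $0\leq j\leq J$, we obtain
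\begin{equation}\label{eq-riesz}
w(x)\geq-C-C\int_{B_{3\ell}}\frac{|\nabla w(z)|}{(s+\dist(x,z))^2}\,dV(z).
\end{equation}

Let $\gamma$ be a divergent curve starting at $o$, and let $x_\tau$ be its first point with $r=\tau$. Put
$$
H(z)=\frac1\ell\int_\ell^{2\ell}\frac{d\tau}{(s+\dist(x_\tau,z))^2}.
$$
The upper volume bound and a dyadic decomposition give
$$
\int_M\frac{dV(z)}{(s+\dist(x,z))^2(s+\dist(x',z))^2}\leq\frac C{s+\dist(x,x')}.
$$
Since $\dist(x_\tau,x_{\tau'})\geq|\tau-\tau'|$, it follows that
$$
\int_MH^2\leq\frac C{\ell^2}\int_\ell^{2\ell}\!\!\int_\ell^{2\ell}\frac{d\tau\,d\tau'}{s+|\tau-\tau'|}\leq\frac{C\log\ell}\ell.
$$
We average \eqref{eq-riesz} over $x=x_\tau$, and use the Cauchy--Schwarz inequality and \eqref{eq-morrey}. This yields
$$
\frac1\ell\int_\ell^{2\ell}w(x_\tau)\,d\tau\geq-C\sqrt{\log\ell}.
$$
By Jensen's inequality, the length of $\gamma$ in $u^4g$ is at least
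$$
\int_\ell^{2\ell}u(x_\tau)^2\,d\tau\geq\ell\,e^{-C\sqrt{\log\ell}},
$$
which tends to infinity with $\ell$. Thus the scalar flat metric $u^4g$ is complete. \qed

\end{document}
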